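\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PPr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\bigO}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\tO}[1]{\tilde{\mathcal{O}}\left(#1\right)}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Perfect Sampling in Turnstile Streams from a Single CountSketch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect $L_p$ sampler reads a turnstile stream of updates to a vector $x\in\mathbb{Z}^n$ and reports each index $i$ with probability $\frac{|x_i|^p}{\|x\|_p^p}\pm\frac{1}{\poly(n)}$. Woodruff, Xie, and Zhou (2025) proved that $n^{1-2/p}\polylog(n)$ bits suffice when $p>2$, and that a further factor of $\eps^{-2}$ buys a $(1+\eps)$-approximation of the sampled value. Their proof applies rejection sampling to many copies of the perfect $L_2$ sampler of Jayaram and Woodruff.

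We give a short, direct proof. Draw $\bigO{n\log n}$ coordinates of $x$ uniformly with replacement, multiply them by independent signed Pareto weights, and report the coordinate behind the entry that one CountSketch estimates to be largest. The origin of every sufficiently large entry has exactly the $L_p$ distribution and is independent of the sketched vector, so the sketch does not have to find the true maximum. The resulting sampler uses $\bigO{n^{1-2/p}\log^4 n}$ bits and never reports failure. Apart from textbook inequalities, the proof relies only on Nisan's generator.
\end{abstract}

\section{Introduction}
When a dataset changes continually and is too large to store, a random sample is often its most useful summary. The \emph{turnstile} model captures this setting. A vector $x\in\mathbb{Z}^n$ starts at zero and receives $m$ updates $(i,\Delta)$, each of which adds an integer $\Delta\in\{-M,\ldots,M\}$ to $x_i$. As usual, $m,M\le\poly(n)$. An algorithm sees each update once, and at the end of the stream it should draw an index from the distribution
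\[\pi_i=\frac{|x_i|^p}{\|x\|_p^p},\qquad i\in[n].\]
We assume that the final vector is nonzero, so that $\pi$ is defined.

\begin{definition}[Perfect $L_p$ sampler]
\label{def:sampler}
Fix an arbitrary constant $c\ge1$. A perfect $L_p$ sampler with failure probability $\delta$ returns $\bot$ with probability at most $\delta$. Conditioned on not doing so, it returns an index $i^*$ with $|\PPr{i^*=i}-\pi_i|\le n^{-c}$ for every $i\in[n]$.
\end{definition}

\subsection{Related Work}
\paragraph{Approximate samplers.}
Monemizadeh and Woodruff~\cite{MW10} gave the first turnstile $L_p$ samplers, whose probabilities are correct up to a small relative error. Andoni, Krauthgamer, and Onak~\cite{AKO11} and Jowhari, Sa\u{g}lam, and Tardos~\cite{JST11} improved the space by \emph{precision sampling}: multiply $x_i$ by $u_i^{-1/p}$ for a uniform $u_i\in(0,1]$, and look for a large entry with CountSketch~\cite{CCF04}. For $p>2$, such scalings also give norm estimates from tables of $\tO{n^{1-2/p}}$ counters~\cite{AKO11,And17}.

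\paragraph{Perfect samplers.}
Jayaram and Woodruff~\cite{JW18} removed the relative error for $p\le2$. They scale by exponential variables and report the maximum only if it passes a gap test. To make this test almost independent of which coordinate is the maximum, they duplicate each coordinate polynomially many times and analyze the order statistics of the copies. Later work obtains polylogarithmic update time by simulating the copies through Fourier inversion, for $p<2$~\cite{SWZ25} and, in expectation, for $p=2$~\cite{WZ26}.

For $p>2$, polynomial duplication makes the sketch too large. Woodruff, Xie, and Zhou~\cite{WXZ25} therefore draw $\tO{n^{1-2/p}}$ perfect $L_2$ samples and correct their distribution by rejection. The acceptance probability is built from estimates of $\|x\|_2^2$ and $\|x\|_p^p$ and from a nearly unbiased estimate of $|x_i|^{p-2}$, which requires a truncated Taylor series when $p$ is not an integer. We know of no other proof for $p>2$.

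\subsection{Our Contributions}
\paragraph{A direct proof for $p>2$.}
We prove the main theorem of \cite{WXZ25}, their Theorem~1.2, in the following form.

\begin{theorem}
\label{thm:main}
Fix $p>2$ and $c\ge1$. For all $\eps,\delta\in(0,1)$, there is a one-pass turnstile algorithm that always returns a pair $(i^*,\widehat{x})$ such that:
\begin{enumerate}
\item the distribution of $i^*$ is within total variation distance $n^{-c}$ of $\pi$;
\item $|\widehat{x}-x_{i^*}|\le\eps|x_{i^*}|$ with probability at least $1-\delta$.
\end{enumerate}
It uses $\bigO{\eps^{-2}n^{1-2/p}\log^3 n\log\frac{n}{\delta}}$ bits of space, including all stored randomness.
\end{theorem}

Setting $\eps=\delta=\frac12$ and ignoring $\widehat{x}$ gives a perfect $L_p$ sampler with $\bigO{n^{1-2/p}\log^4n}$ bits that never returns $\bot$. This implies the bound $\tO{n^{1-2/p}\log\frac1\delta}$ of \cite{WXZ25} for sampling. The general case gives their bound $\tO{\eps^{-2}n^{1-2/p}\log\frac1\delta}$ for estimating the sampled value, for every $\delta$.

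\paragraph{What is new.}
Our weights are those of precision sampling, and the idea of using copies to hide the identity of the winner is from \cite{JW18}. The new step is to \emph{draw the copies independently at random}, rather than give each coordinate a fixed number of them. The approximate independence that \cite{JW18} obtain from polynomially many copies is then replaced by an exact identity (Lemma~\ref{lem:label}), and $\bigO{\log n}$ copies per coordinate suffice on average. The property of Pareto variables behind this identity is classical; it is the exact case of Breiman's lemma on heavy-tailed products~\cite{Bre65}.

Consequently the proof needs no $L_2$ sampler, gap test, order statistics, norm estimate, or Taylor series; see Table~\ref{tab:summary}. We do not optimize the update time, which is polynomial in $n$, as it is for the perfect sampler of \cite{WXZ25}.

\begin{table}[!htb]
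\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|}\hline
Sampler & Range & How the distortion is removed\\\hline
\cite{JW18} & $p\le2$ & Polynomial duplication, order statistics, gap test\\\hline
\cite{SWZ25,WZ26} & $p\le2$ & The same framework, with simulated duplicates\\\hline
\cite{WXZ25} & $p>2$ & \cite{JW18}, two moment estimators, Taylor series, rejection\\\hline\hline
This paper & $p>2$ & Drawing coordinates with replacement\\\hline
\end{tabular}
\caption{Perfect $L_p$ samplers for turnstile streams}
\label{tab:summary}
\end{table}

\subsection{Preliminaries}
Logarithms are base two, and $\tO{f}$ means $f\cdot\polylog(f)$. We put $U=mM$, which bounds every $|x_i|$ throughout the stream. Hidden constants may depend on $p$, $c$, and the exponent in $U\le\poly(n)$, and $C$ denotes an integer that is sufficiently large in terms of these three. We write $\tau=\|x\|_p$, so $\tau\ge\|x\|_\infty\ge1$. This number appears only in the analysis.

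We pad $x$ with zeros so that $n\ge2$ is a power of two. Should a padding index be returned, we return $(1,x_1)$ in its place, using an exact counter for $x_1$. This preserves both guarantees of Theorem~\ref{thm:main}.

For a sum $X$ of $q$ independent variables in $[0,1]$, we use the Chernoff bound $\PPr{X\ge2\mu}\le e^{-\mu/3}$, valid for all $\mu\ge\Ex{X}$. We also use Hoeffding's bound $e^{-2\lambda^2/q}$ on the probability of each of the events $X\ge\Ex{X}+\lambda$ and $X\le\Ex{X}-\lambda$.

\paragraph{CountSketch.}
A CountSketch~\cite{CCF04} of $z\in\mathbb{R}^N$ has an odd number $r$ of rows, each with $b$ counters. For all $a\in[r]$ and $k\in[N]$, it draws a bucket $h_a(k)\in[b]$ and a sign $\sigma_a(k)\in\{\pm1\}$, uniformly and independently. Its counters, row estimates, and final estimates are
\[A_{a,j}=\sum_{k:\,h_a(k)=j}\sigma_a(k)z_k,\qquad y_{a,k}=\sigma_a(k)A_{a,h_a(k)},\qquad\widehat{z}_k=\operatorname*{median}_{a\in[r]}\,y_{a,k}.\]
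The error of a row estimate is therefore
\begin{equation}
\label{eq:error}
y_{a,k}-z_k=\sigma_a(k)\sum_{\ell\ne k:\ h_a(\ell)=h_a(k)}\sigma_a(\ell)z_\ell.
\end{equation}

\paragraph{Nisan's generator.}
An \emph{$S$-bit tester} reads $N$ blocks of $S$ bits once and in order, retains at most $S$ bits between blocks, and finally accepts or rejects. It may be nonuniform, and its computation is otherwise unrestricted.

\begin{theorem}[\cite{Nis92}]
\label{thm:nisan}
For $N\ge2$ and $S\ge\log N$, there is a generator that maps a uniform seed of $\bigO{S\log N}$ bits to $N$ blocks of $S$ bits, with the following properties. Each block can be computed from the seed in $\bigO{S\log N}$ space and $\poly(S)$ time. The acceptance probabilities of any $S$-bit tester on generated blocks and on independent uniform blocks differ by at most $2^{-S}$.
\end{theorem}

\section{Perfect Sampling}
\label{sec:perfect}
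This section contains the sampling argument. Here we allow exact real arithmetic and free access to random bits, and Section~\ref{sec:implement} removes both assumptions.

We start with the intuition. Suppose each coordinate of $x$ is randomly scaled once. Learning that a large entry came from coordinate $i$ then tells us that the remaining entries did not. Since those entries form the noise in the sketch, the chance of selecting the large entry depends on $i$, and the sample is biased.

Now let each entry $z_k$ choose its own coordinate $I_k$, which we call its \emph{label}, independently and uniformly. A label then says nothing about the other entries. With Pareto weights, the label of an entry known to be large says nothing about that entry's value either. Any rule that looks only at $z$ and selects some large entry is therefore unbiased.

Algorithm~\ref{alg:ideal} uses CountSketch as this rule. Its parameters are
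\[\gamma=\frac{\eps}{8},\qquad L=C\log n,\qquad N=nL,\qquad W=\frac{p}{p-2}\cdot Ln^{1-2/p}.\]
We let $b$ be the least power of two with $b\ge16W/\gamma^2$, and $r$ the least odd integer with $r\ge C\log\frac n\delta$.

\begin{algorithm}[!htb]
\caption{Perfect $L_p$ sampler with exact arithmetic}
\label{alg:ideal}
\begin{algorithmic}[1]
\Require{Turnstile updates to $x\in\mathbb{Z}^n$}
\Ensure{An index in $[n]$}
\For{each $k\in[N]$}
\State{Draw $I_k\in[n]$, $s_k\in\{\pm1\}$, and $u_k\in(0,1]$ uniformly and independently}
\State{$w_k\gets s_k\cdot u_k^{-1/p}$}
\EndFor
\State{Maintain an $r\times b$ CountSketch of the vector $z\in\mathbb{R}^N$ with $z_k=w_k\cdot x_{I_k}$}
\State{Let $K$ be the first position that maximizes $|\widehat{z}_k|$}
\State{\Return $I_K$}
\end{algorithmic}
\end{algorithm}

The sketch is linear in $x$: an update $(i,\Delta)$ adds $w_k\Delta$ to $z_k$ for each $k$ with $I_k=i$. Our first lemma shows that the output is distributed exactly as $\pi$ whenever the selected entry is large.

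\begin{lemma}
\label{lem:label}
For every $i\in[n]$, we have $\PPr{I_K=i,\ |z_K|\ge\tau}=\pi_i\cdot\PPr{|z_K|\ge\tau}$.
\end{lemma}
\begin{proof}
Fix $k\in[N]$. For every $t\ge\tau$ we have $|x_i|\le t$, and so
\begin{equation}
\label{eq:product}
\PPr{I_k=i,\ z_k\ge t}=\PPr{I_k=i,\ z_k\le-t}=\frac1{2n}\cdot\PPr{u_k\le\frac{|x_i|^p}{t^p}}=\pi_i\cdot\frac{\tau^p}{2nt^p}.
\end{equation}
The last expression is $\pi_i$ times a function of $t$ alone. Hence, conditioned on $|z_k|\ge\tau$, the label $I_k$ has distribution $\pi$ and is independent of $z_k$.

The pair $(I_k,z_k)$ is independent of the other entries of $z$ and of $(h,\sigma)$, taken together. Under the same conditioning, $I_k$ is therefore independent of $(z,h,\sigma)$. Since $K$ is a function of $(z,h,\sigma)$,
\[\PPr{I_k=i,\ K=k,\ |z_k|\ge\tau}=\pi_i\cdot\PPr{K=k,\ |z_k|\ge\tau}.\]
Summing over $k$ proves the lemma.
\end{proof}

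It remains to see that the selected entry is almost always large. This is a routine CountSketch calculation.

\begin{lemma}
\label{lem:large}
Let $\calE$ be the event that $\|z\|_\infty\ge2\tau$ and that, for every $k\in[N]$, more than $\frac{3r}{4}$ rows $a$ satisfy $|y_{a,k}-z_k|\le\gamma\tau$. Then $\PPr{\calE}\ge1-\frac14n^{-c}$.
\end{lemma}
\begin{proof}
By \eqref{eq:product}, each entry has magnitude at least $2\tau$ with probability $\frac{1}{2^pn}$. The $N=nL$ entries are independent, so $\PPr{\|z\|_\infty<2\tau}\le e^{-L/2^p}$.

Let $Y_k=\min(1,z_k^2/\tau^2)$. We have $\Ex{w_k^2}=\int_0^1u^{-2/p}\,du=\frac p{p-2}$, and H\"older's inequality gives $\|x\|_2^2\le n^{1-2/p}\tau^2$. Thus
\[\sum_{k\in[N]}\Ex{Y_k}\le N\cdot\frac p{p-2}\cdot\frac{\|x\|_2^2}{n\tau^2}\le W.\]
By the Chernoff bound, $\sum_kY_k\le2W$ except with probability $e^{-W/3}\le e^{-L/3}$.

Fix any $z$ with $\sum_kY_k\le2W$, a position $k$, and a row $a$. Each other entry of magnitude above $\tau$ lands in the bucket of $k$ with probability $\frac1b$. The entries of magnitude at most $\tau$ contribute to \eqref{eq:error} a sum of mean zero and variance at most $\frac1b\sum_{\ell:|z_\ell|\le\tau}z_\ell^2$. A union bound and Chebyshev's inequality give
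\[\PPr{|y_{a,k}-z_k|>\gamma\tau}\le\sum_{\ell:|z_\ell|>\tau}\frac1b+\sum_{\ell:|z_\ell|\le\tau}\frac{z_\ell^2}{b\gamma^2\tau^2}\le\frac{\sum_\ell Y_\ell}{b\gamma^2}\le\frac18.\]
By Hoeffding's bound, such an error occurs in $\frac r4$ or more rows with probability at most $e^{-r/32}$. Altogether, $\calE$ fails with probability at most $e^{-L/2^p}+e^{-L/3}+Ne^{-r/32}$, which is at most $\frac14n^{-c}$ for large $C$.
\end{proof}

The two lemmas give the correctness of the sampler.

\begin{theorem}
\label{thm:ideal}
The output of Algorithm~\ref{alg:ideal} is within total variation distance $\frac14n^{-c}$ of $\pi$.
\end{theorem}
\begin{proof}
On $\calE$, every median $\widehat{z}_k$ is within $\gamma\tau$ of $z_k$, so $|z_K|\ge\|z\|_\infty-2\gamma\tau\ge\tau$. Lemma~\ref{lem:label} then gives $\PPr{I_K=i}\ge\pi_i\cdot\PPr{\calE}$ for every $i$. The total variation distance is thus at most $1-\PPr{\calE}$, which Lemma~\ref{lem:large} bounds.
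\end{proof}

\section{Streaming Implementation and Value Estimation}
\label{sec:implement}
We now round the weights, add the estimate of the sampled value, and store the randomness compactly. If $rb>n$, we can keep $x$ itself in $\bigO{rb\log n}$ bits and sample from it directly, within the space allowed by Theorem~\ref{thm:main}. So assume $rb\le n$. In particular, $\gamma\ge\frac1n$.

The natural estimate of $x_{I_K}$ is $\widehat{z}_K/w_K$. On $\calE$ its relative error is at most $\gamma\tau/|z_K|\le\gamma$, which would be enough for $\delta\ge n^{-c}$. To cover arbitrarily small $\delta$, Algorithm~\ref{alg:final} checks that most rows agree with the median, and otherwise returns a coordinate whose value it knows exactly. The second outcome is so rare that it fits within the additive error of Definition~\ref{def:sampler}, even when $x_1=0$.

\begin{algorithm}[!htb]
\caption{Perfect $L_p$ sampler with finite precision and a value estimate}
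\label{alg:final}
\begin{algorithmic}[1]
\Require{Turnstile updates to $x\in\mathbb{Z}^n$}
\Ensure{An index in $[n]$ and an estimate of its value}
\State{Let $\eta=n^{-C}$, and draw $I_k,s_k,u_k$ as in Algorithm~\ref{alg:ideal}}
\State{Let $u'_k$ be $u_k$ rounded up to a multiple of $\eta^3$}
\Comment{Needs only $3C\log n$ random bits}
\State{Deterministically compute a multiple $w'_k$ of $\eta$ within $\eta$ of $s_k\cdot(u'_k)^{-1/p}$}
\State{Maintain $x_1$, and an $r\times b$ CountSketch of $z'_k=w'_k\cdot x_{I_k}$ with estimates $y'_{a,k}$ and $\widehat{z}'_k$}
\State{Let $K'$ be the first position that maximizes $|\widehat{z}'_k|$}
\If{$|y'_{a,K'}-\widehat{z}'_{K'}|\le\frac\eps2|\widehat{z}'_{K'}|$ for at least $\frac{3r}4$ rows $a$}
\State{\Return $(I_{K'},\ \widehat{z}'_{K'}/w'_{K'})$}
\EndIf
\State{\Return $(1,x_1)$}
\end{algorithmic}
\end{algorithm}

\paragraph{Distribution of the index.}
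We first verify that the rounding and the check rarely change the sample.

\begin{lemma}
\label{lem:round}
When run with the same randomness, Algorithms~\ref{alg:ideal} and~\ref{alg:final} return the same index with probability at least $1-\frac12n^{-c}$.
\end{lemma}
\begin{proof}
Except with probability $N\eta$, every $u_k$ is at least $\eta$. The derivative of $u^{-1/p}$ has magnitude at most $\eta^{-2}$ on $[\eta,1]$, so in this case $|w'_k-w_k|\le2\eta$ for all $k$. Rounding then moves each counter by at most $\rho=2NU\eta$. For large $C$, we have $\rho\le\frac1n\le\gamma\tau$.

Fix the labels and $(h,\sigma)$. Medians, absolute values, and maxima are found by comparisons. Hence $K$ is determined by which of the expressions $A\pm B$ are positive, zero, or negative, where $A$ and $B$ range over all counters, possibly equal. There are at most $2n^2$ such expressions, and each has the form $\sum_k\lambda_kw_k$ with fixed \emph{integer} coefficients.

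If all $\lambda_k$ vanish, the expression is zero in both algorithms. Otherwise some $|\lambda_k|\ge1$. The weights are independent and have density $\frac p2|t|^{-p-1}\le\frac p2$ on $|t|\ge1$, so the expression also has density at most $\frac p2$. It thus lies in $[-2\rho,2\rho]$ with probability at most $2p\rho$, and outside this interval a shift by at most $2\rho$ preserves its sign. Therefore, except with probability $N\eta+4pn^2\rho\le\frac14n^{-c}$, no counter moves by more than $\gamma\tau$ and $K'=K$.

Suppose that $\calE$ holds as well. For every $k$, more than $\frac{3r}4$ of the $y'_{a,k}$ are then within $2\gamma\tau$ of $z_k$, and so is their median $\widehat{z}'_k$. These rows are within $4\gamma\tau=\frac\eps2\tau$ of the median, while $|\widehat{z}'_{K'}|\ge\|z\|_\infty-2\gamma\tau\ge\tau$. So the check passes, and the returned index is $I_{K'}=I_K$. Lemma~\ref{lem:large} and a union bound finish the proof.
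\end{proof}

\paragraph{Accuracy of the estimate.}
The check is the classical sign-test confidence interval for a median. It relies only on the symmetry of the CountSketch error, a property also exploited in \cite{MP14}, and so it remains sound when $\calE$ fails.

\begin{lemma}
\label{lem:estimate}
The output $(i^*,\widehat{x})$ of Algorithm~\ref{alg:final} satisfies $|\widehat{x}-x_{i^*}|\le\eps|x_{i^*}|$ with probability at least $1-\frac\delta2$.
\end{lemma}
\begin{proof}
Fix any value of $z'$. For each $k$, the errors $y'_{a,k}-z'_k$ are independent across rows. They are symmetric about zero, because flipping $\sigma_a(k)$ negates \eqref{eq:error}. By Hoeffding's bound, except with probability $2Ne^{-r/8}\le\frac\delta2$, every $k$ has more than $\frac r4$ rows with $y'_{a,k}\ge z'_k$ and more than $\frac r4$ rows with $y'_{a,k}\le z'_k$. An interval that contains at least $\frac{3r}4$ of the row estimates then contains one of each kind, and hence contains $z'_k$.

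If the check passes, it follows that $|\widehat{z}'_{K'}-z'_{K'}|\le\frac\eps2|\widehat{z}'_{K'}|$. This implies $|\widehat{z}'_{K'}|\le2|z'_{K'}|$, and so $|\widehat{z}'_{K'}-z'_{K'}|\le\eps|z'_{K'}|$. Dividing by $|w'_{K'}|\ge1-\eta>0$ gives the claim. If the check fails, the returned value is exact.
\end{proof}

\paragraph{Derandomization and space.}
Following Indyk~\cite{Ind06}, we apply Nisan's generator after regrouping the linear sketch by position. The search for $K'$ reads the random bits a second time. We handle this by the standard device of fixing the final sketch in advance; compare \cite{JW18}.

\begin{lemma}
\label{lem:space}
Algorithm~\ref{alg:final} can be run in $\bigO{rb\log^2n}$ bits, including its randomness, while changing the distribution of its output pair by at most $2^{-r}$ in total variation distance.
\end{lemma}
\begin{proof}
The randomness of position $k$ is a block $R_k$ of $\bigO{r\log n}$ uniform bits, which specifies $I_k$, $s_k$, $u'_k$, and all $h_a(k)$ and $\sigma_a(k)$. The table of counters is a sum of $N$ contributions, the $k$-th of which depends only on $x$ and $R_k$. In every partial sum and at every time, each counter is a multiple of $\eta$ of magnitude at most $\poly(n)$. Hence a table, a block, and a position together fit in $S_0=\bigO{rb\log n}$ bits, where $S_0\ge r$.

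We take $R_1,\ldots,R_N$ from the generator of Theorem~\ref{thm:nisan} with $S=2S_0$, discarding unused bits. The algorithm stores the seed, the table, and $x_1$. It regenerates the blocks one at a time on each update and at the end of the stream. This takes $\bigO{S\log N}=\bigO{rb\log^2n}$ bits.

Fix the final vector $x$, a set $\calS$ of output pairs, and a possible table $T$. Consider the following tester, which has $x$, $\calS$, and $T$ built in. On reading $R_k$, it adds the $k$-th contribution to a running table. It also computes $\widehat{z}'_k$ from $R_k$ and the \emph{fixed} table $T$, and it retains the first block that attains the largest $|\widehat{z}'_k|$ so far. At the end, it accepts if the running table equals $T$ and the output determined by $T$, $x_1$, and the retained block lies in $\calS$.

This is an $S$-bit tester, and it accepts exactly when the algorithm ends with table $T$ and an output in $\calS$. Summing over the at most $2^{S_0}$ tables, the generator changes the probability of an output in $\calS$ by at most $2^{S_0}\cdot2^{-2S_0}\le2^{-r}$.
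\end{proof}

The main theorem follows by adding up the errors.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:final} as in Lemma~\ref{lem:space}. For large $C$, we have $2^{-r}\le(\delta/n)^C\le\min\left(\frac14n^{-c},\frac\delta2\right)$. By Theorem~\ref{thm:ideal} and Lemmas~\ref{lem:round} and~\ref{lem:space}, the distribution of $i^*$ is within total variation distance $\frac14n^{-c}+\frac12n^{-c}+2^{-r}\le n^{-c}$ of $\pi$. By Lemmas~\ref{lem:estimate} and~\ref{lem:space}, the estimate is inaccurate with probability at most $\frac\delta2+2^{-r}\le\delta$. Finally, $b=\bigO{\eps^{-2}n^{1-2/p}\log n}$ and $r=\bigO{\log\frac n\delta}$, so the space is
\[\bigO{rb\log^2n}=\bigO{\eps^{-2}n^{1-2/p}\log^3n\log\frac n\delta}.\qedhere\]
\end{proof}

\end{document}
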